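# A short proof of the structure theorem for curves of maximal genus under flag conditions

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Di Gennaro proved that, for $s_1\gg\dots\gg s_l$, a curve in $\mathbf P^r$ of maximal arithmetic genus under the flag condition $(r;s_1,\dots,s_l)$ is arithmetically Cohen–Macaulay, and lies on a unique flag of varieties of degrees $s_1,\dots,s_l$ whose curve sections again have maximal genus. He deduced a recurrence for this genus. We give a short proof of the whole statement, under weaker numerical assumptions. It uses no Halphen-type bound from the literature and no earlier result on flag conditions.

&nbsp;

Among the nondegenerate curves of degree $d\gg s$ in $\mathbf P^r$ that lie on no surface of degree $<s$, those of largest arithmetic genus lie on a surface of degree $s$ whose general hyperplane section attains Castelnuovo's bound. This is due to Halphen and to Gruson and Peskine [GP] for $r=3$, and to Chiantini, Ciliberto and Di Gennaro [CCD] in general. Conditions on varieties of higher dimension were added in [CCD3] and [CCD2], and Di Gennaro [D] found the general form of the statement. Our purpose is to give a simpler proof of his theorem.

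Curves and varieties are integral and projective over $\mathbf C$, and ACM means arithmetically Cohen–Macaulay. The *sectional genus* $\pi(X)$ of a variety $X$ is the arithmetic genus of its general linear curve section.

Let $1\le l\le r-1$ and $s_l\ge r-l+1$. A nondegenerate curve of degree $s_1$ in $\mathbf P^r$ satisfies the *flag condition* $(r;s_1,\dots,s_l)$ if, for $2\le j\le l$, no $j$-dimensional variety of degree $<s_j$ contains it. Write $\mathcal C(r;s_1,\dots,s_l)$ for the set of these curves and $G(r;s_1,\dots,s_l)$ for their largest arithmetic genus, and abbreviate
$$\mathcal C_i=\mathcal C(r-i+1;s_i,\dots,s_l),\qquad G_i=G(r-i+1;s_i,\dots,s_l).$$
As in [D] we take $l\ge2$, the conditions $(r;s_1)$ and $(r;s_1,r-1)$ being equivalent.

**Theorem** (Di Gennaro). *Suppose that, for $i=1,\dots,l-1$,*
$$s_i>\frac{2s_{i+1}^4}{r-i-1}\qquad\text{and}\qquad s_i\ge 24(s_{i+1}+1)^2.\tag{1.1}$$
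*Let $C\in\mathcal C_1$ have $p_a(C)=G_1$. Then:*

*(a) $C$ is ACM;*

*(b) there is exactly one flag of varieties $C=V_1\subset V_2\subset\dots\subset V_l\subset\mathbf P^r$ with $\dim V_i=i$ and $\deg V_i=s_i$;*

*(c) for each $i$, the general linear curve section of $V_i$ belongs to $\mathcal C_i$ and has arithmetic genus $G_i$;*

*(d) the rational number $R=R(r;s_1,\dots,s_l)$ defined by*
$$G_1=\frac{s_1^2}{2s_2}+\frac{s_1}{2s_2}\,(2G_2-2-s_2)+R$$
*satisfies $|R|\le s_2^3/(r-2)$.*

The assumptions of [D] imply (1.1); see Remark (i).

The proof in [D] is an induction on $l$. It takes the case $l=2$ from the main theorem of [CCD], the existence of the flag from [CCD2, Corollary 2.8], and certain ACM curves on cones from [CCD2, Lemma 2.6]. Its genus estimate draws on [GP] and [CCD] again. The later paper [D2] follows the same plan in $\mathbf P^4$.

From these papers we keep the idea of comparing $C$ with an ACM curve on a cone, but we use none of their results. We build the flag upwards from $C$, carrying along the single inequality $\pi(V_i)\ge G_i$. This gives (b) and (c) together, and $l=2$ needs no separate treatment. Beyond Bézout, Bertini and Riemann–Roch, we quote only Castelnuovo's lemma on general hyperplane sections and the regularity bound of [GLP]. Both are also used in [D].

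We need three lemmas. For a set $\Gamma$ of $d$ points with Hilbert function $h_\Gamma$, and for numbers $s,\pi$, put
$$g(\Gamma)=\sum_{i\ge1}\bigl(d-h_\Gamma(i)\bigr),\qquad Q(d,s,\pi)=\frac{d^2}{2s}+\frac d{2s}(2\pi-2-s).$$

**Lemma 1.** *Let $D\subset\mathbf P^{c+1}$, $c\ge1$, be a nondegenerate curve of degree $s$ and arithmetic genus $\pi$, and let $\Gamma$ be a set of $d$ smooth points of $D$. Then*
$$g(\Gamma)\le\frac{d^2}{2s}+(s-2)d.\tag{2.1}$$
*If $d>s^2$, then*
$$|g(\Gamma)-Q(d,s,\pi)|\le s^3/c.\tag{2.2}$$

Inequality (2.2) is the estimate in the Lemma of [D], stated for arbitrary smooth points. We read it off from Riemann–Roch on $D$.

**Lemma 2.** *Let $D$ and $\Gamma$ be as in Lemma 1, with $d>s^2$, and regard $\mathbf P^{c+1}$ as a hyperplane $H$ of $\mathbf P^{c+2}$. A cone over $D$ contains a nondegenerate ACM curve $E\subset\mathbf P^{c+2}$ of degree $d$ with $E\cap H=\Gamma$. In particular $p_a(E)=g(\Gamma)$.*

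This replaces [CCD2, Lemma 2.6]. The curve $E$ is the graph of one rational section of $\mathcal O_D(1)$, so it is automatically integral. Adjoining a rational section to a graded ring is a device familiar from unprojection [PR].

**Lemma 3.** *Let $s$ be a positive integer, and let $X\subset\mathbf P^r$ be a variety of dimension $n$, $1\le n\le r-2$, whose degree $d$ satisfies $d>s^3$ and $d\ge24(s+1)^2$. If*
$$\pi(X)>\frac{d^2}{2(s+1)}+(s-1)d,\tag{3.1}$$
*then $X$ lies on a variety of dimension $n+1$ and degree $\le s$.*

This coarse form of Halphen's theorem replaces both the main theorem of [CCD] and [CCD2, Corollary 2.8]. For space curves it follows from (2.1) and a classical count of equations. The passage to higher dimension is a form of Roth's lifting theorem [R] (see also [CC], and its use in [D2]), which we prove by gluing equations. The passage to higher codimension is by projection. For smooth curves, the lifting of a surface from a general projection, with the same bound $d>s^3$, is in Ma and Wang [MW, Proposition 9.1].

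Before the proofs we list the standard facts to be used. We write $x_+=\max(x,0)$.

**(A)** A variety $U$ is cut out set-theoretically by hypersurfaces of degree $\deg U$, namely cones over it. So Bézout's theorem gives the following. If $X\subset Y$ are varieties with $\dim Y=\dim X+1$, then every variety $U\supset X$ with $\deg U\cdot\deg Y<\deg X$ contains $Y$.

**(B)** Let a hyperplane meet a curve $E$ of degree $d$ in a set $\Gamma$ of $d$ distinct points. Then $h_E(j)-h_E(j-1)\ge h_\Gamma(j)$, with equality for all $j$ exactly when $E$ is ACM. Summing over $j$ gives $id+1-h_E(i)\le g(\Gamma)$ for $i\ge0$. Hence $p_a(E)\le g(\Gamma)$, with equality exactly when $E$ is ACM [EH, Chapter 3].

**(C)** Let $D$ be as in Lemma 1, so that $s\ge c+1$. By Castelnuovo's lemma, a general hyperplane section of $D$ imposes at least $\min(s,jc+1)$ conditions on forms of degree $j$ [EH, Chapter 3]. By (B), the nonnegative numbers $\pi$ and $is+1-h_D(i)$, for $i\geq 0$, are therefore at most $\sum_{j\ge1}(s-1-jc)_+$. This sum is at most $(s-1)^2/(2c)$ and at most $\binom{s-1}2$.

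In particular $2\pi\le s(s-2)$, so a line bundle $L$ of degree $k$ on $D$ satisfies
$$h^1(L)\le\bigl(s(s-2)-k\bigr)_+,\qquad\text{and}\qquad h^1(L)\le\pi\ \text{ if }k\ge0.\tag{0.1}$$
The first bound holds because $h^1$ vanishes in degree $\ge2\pi-1$ and drops by at most one when a smooth point is added. The second follows from $h^0(L)\le k+1$.

**(D)** By [GLP], such a curve $D$ has $H^1(\mathcal I_D(i))=0$ for $i\ge s-c$. For plane curves this vanishing holds for all $i$. Hence, for $i\ge s-2$, every section of $\mathcal O_D(i)$ comes from a form, and $h_D(i)=is+1-\pi$ by (0.1).

&nbsp;

*Proof of Lemma 1.* The line bundle $L_i=\mathcal O_D(i)(-\Gamma)$ has degree $is-d$. For $i\ge s-2$ we have $H^1(\mathcal O_D(i))=0$. So (D), (0.1) and the sequence $0\to L_i\to\mathcal O_D(i)\to\mathcal O_\Gamma\to0$ give
$$d-h_\Gamma(i)=h^1(L_i)\le\bigl(d-(i-s+2)s\bigr)_+\qquad(i\ge s-2).\tag{2.3}$$
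The first $s-2$ terms of $g(\Gamma)$ are at most $d$ each. The others add up to at most $\sum_{j\ge1}(d-js)_+\le d^2/(2s)$. This proves (2.1).

Now let $d>s^2$. Write $d=ms+\epsilon$ with $1\le\epsilon\le s$, so that $m\ge s$, and put $P=(s-1)^2/(2c)$. We compare $g(\Gamma)$ with
$$\sum_{i=1}^m(d-is-1+\pi)=Q(d,s,\pi)+\frac\epsilon{2s}(s+2-\epsilon-2\pi).\tag{2.4}$$

For $i\le m$, Bézout's theorem gives $h_\Gamma(i)=h_D(i)$. By (C) and (D), the $i$-th terms of the two sums then differ by at most $P$, and they agree if $i\ge s-2$. For $i>m$, the $i$-th term of $g(\Gamma)$ is at most $\pi\le P$ by (2.3) and (0.1), and it vanishes if $i>m+s-2$. Finally, the last term of (2.4) lies between $-P$ and $s$. Altogether,
$$|g(\Gamma)-Q(d,s,\pi)|\le2(s-2)P+P+s\le\frac{s(s-1)^2}c+s\le\frac{s^3}c,$$
since $c\le s-1$. $\square$

&nbsp;

*Proof of Lemma 2.* Let $A$ be the homogeneous coordinate ring of $D$, and let $I\subset A$ be the ideal of $\Gamma$. The line bundle $M=\mathcal O_D(-1)(\Gamma)$ has degree $d-s>s(s-1)$, so $H^1(M(-p))=0$ for each $p\in\Gamma$ by (0.1). Hence a general section of $M$ generates $M$ at every point of $\Gamma$. View it as a rational section $u$ of $\mathcal O_D(-1)$. It has a simple pole at each point of $\Gamma$ and is regular elsewhere.

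Then $z=1/u$ is homogeneous of degree one in the fraction field of $A$, and it vanishes on $\Gamma$. The graded domain $B=A[z]$ is the coordinate ring of a curve $E\subset\mathbf P^{c+2}$ on a cone over $D$, where $H=\{z=0\}$. The curve is nondegenerate: $z$ has at least $d>s$ zeros, so $z\notin A_1$.

We claim that $A\cap zB=I$. Homogeneous elements of $B$ are regular at $\Gamma$, so $A\cap zB\subset I$. Conversely, let $0\ne f\in I_k$. Then $k\ge d/s>s$, and $fu$ is a regular section of $\mathcal O_D(k-1)$. By (D) we have $fu\in A$, so $f=z\cdot fu\in zB$.

Therefore $B/zB=A/I$. This says that $E\cap H=\Gamma$ as schemes and that $E$ is ACM. By (B), $p_a(E)=g(\Gamma)$. $\square$

&nbsp;

*Proof of Lemma 3.* We use induction on $r$.

*Case 1: $r=3$.* Let $S$ be a surface of least degree $t$ containing the curve $X$, and suppose that $t\ge s+1$. No nonzero form of degree $t-1$ vanishes on $X$, so
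$$\binom{t+2}3=h_X(t-1)\le(t-1)d+1\le td.$$
Thus $t^2<6d$. As $d\ge24(s+1)^2$, we get $2(s+1)t<d$.

By minimality of $t$, the partial derivatives of the equation of $S$ do not all vanish on $X$. So a general plane section of $X$ consists of $d$ smooth points of an integral plane curve of degree $t$. By (B) and (2.1),
$$p_a(X)\le\frac{d^2}{2t}+(t-2)d=\frac{d^2}{2(s+1)}+(s-1)d-(t-s-1)\,d\left(\frac d{2(s+1)t}-1\right).$$
This contradicts (3.1).

*Case 2: $r\ge4$ and $n=r-2$.* For a general hyperplane $H$, let $F_H$ be a nonzero form on $H$ of least degree $t$ vanishing on $X\cap H$. It is irreducible, $t$ does not depend on the general $H$, and $t\le s$ by induction. By Bertini's theorem, $F_H$ stays irreducible on $H\cap H'$ for general $H'$. Since $d>t^2$, Bézout's theorem gives:

$(*)$ *A form of degree $\le t$ on $H\cap H'$ that vanishes on $X\cap H\cap H'$ is a constant multiple of $F_H|_{H\cap H'}$. In particular, it is zero if its degree is $<t$.*

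Take general hyperplanes $H_j=\{y_j=0\}$, $0\le j\le t$, and extend $F_{H_0}$ to a form $F$ of degree $t$ on $\mathbf P^r$. We correct $F$ on one hyperplane at a time.

Suppose that $F$ vanishes on $X\cap H_j$ for all $j<k$, where $1\le k\le t$. By $(*)$ there is a constant $\lambda$ such that $F|_{H_k}-\lambda F_{H_k}$ is divisible by $y_0$. For $0<j<k$ the quotient vanishes on $X\cap H_k\cap H_j$, because $H_0$ contains no component of this set. The quotient has degree $t-1$, so by $(*)$ it is divisible by each such $y_j$. Hence
$$F|_{H_k}-\lambda F_{H_k}=(y_0\cdots y_{k-1}T)|_{H_k}$$
for some form $T$. Replace $F$ by $F-y_0\cdots y_{k-1}T$. The new form is unchanged on $H_0,\dots,H_{k-1}$, and it also vanishes on $X\cap H_k$.

We end with a nonzero form of degree $t$ that vanishes on $t+1$ hyperplane sections of $X$. By Bézout's theorem it vanishes on $X$, and so does one of its irreducible factors.

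*Case 3: $n\le r-3$.* Projection from a general point $p$ maps a variety of codimension $\ge2$ finitely and birationally onto its image. It preserves the degree. It does not lower the sectional genus, being birational on general curve sections. By induction, the projection of $X$ lies on a variety $Y_p\subset\mathbf P^{r-1}$ of dimension $n+1$ and degree $\le s$. So $X$ lies on the cone $K_p$ over $Y_p$ with vertex $p$, which has dimension $n+2<r$.

Take a general point $q\notin K_p$. By (A), some hypersurface of degree $\le s$ contains $K_p$ and misses $q$, so it does not contain $K_q$. Its intersection with $K_q$ has a component $Y\supset X$ of dimension $n+1$ and degree $\le s^2$.

Now take a third general point $o$. Since $d>s^3$, (A) gives $Y\subset K_o$. Thus $Y$ projects from $o$ onto $Y_o$, and $\deg Y=\deg Y_o\le s$. $\square$

&nbsp;

*Proof of Theorem.* Whenever an index $i<l$ is fixed, we write $d=s_i$, $s=s_{i+1}$ and $c=r-i-1$. Starting from $s_l\ge r-l+1$ and descending, (1.1) gives $c\le s-1$ and
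$$\frac{s^3}c<\frac d{2s},\qquad d>\frac{2s^4}{s-1}>2(s+1)(s^2+1).\tag{1.2}$$

*Step 1: a lower bound for $G_i$.* Let $i<l$, let $D\in\mathcal C_{i+1}$, and let $\Gamma$ be any set of $d$ smooth points of $D$. We claim that the curve $E$ of Lemma 2 belongs to $\mathcal C_i$.

If not, $E$ lies on a variety $U$ of dimension $j-i+1$ and degree $<s_j$, for some $j>i$. Since $s_js\le s^2<d$, (A) shows that $U$ contains the cone over $D$. Then $D$ lies on a component of $U\cap H$, which has dimension $j-i$ and degree $<s_j$. This is impossible for $D\in\mathcal C_{i+1}$. So $E\in\mathcal C_i$, and
$$g(\Gamma)\le G_i.\tag{1.3}$$

The set $\mathcal C_l$ contains a general projection of the rational normal curve of degree $s_l$, so by the claim no $\mathcal C_i$ is empty. Choosing $D$ of genus $G_{i+1}$, we obtain from (1.3), (2.2) and (1.2) that
$$G_i>Q(d,s,G_{i+1})-\frac d{2s}.\tag{1.4}$$

*Step 2: the flag.* Put $V_1=C$. Suppose that, for some $i<l$, we have a variety $V_i\supset C$ of dimension $i$ and degree $s_i$ with $\pi(V_i)\ge G_i$. We construct $V_{i+1}\supset V_i$ with the corresponding properties.

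By (1.4), $G_{i+1}\ge0$ and (1.2),
$$\pi(V_i)>\frac{d^2}{2s}-\frac{(s+3)d}{2s}>\frac{d^2}{2(s+1)}+\frac{(2s^2-s-1)d}{2s}\ge\frac{d^2}{2(s+1)}+(s-1)d.$$
Lemma 3 gives a variety $V_{i+1}\supset V_i$ of dimension $i+1$ and degree $\le s$. It contains $C$, so it is nondegenerate and its degree is exactly $s$.

Cut $V_i\subset V_{i+1}$ with a general $\mathbf P^{r-i}$. We get a set $\Gamma_i$ of $d$ points on a nondegenerate curve $C_{i+1}$ of degree $s$. These points are smooth on $C_{i+1}$. Otherwise, by Bertini's theorem, $V_{i+1}$ would be singular along $V_i$, and $C_{i+1}$ would have at least $d$ singular points, although $p_a(C_{i+1})<s^2<d$.

So (1.4), (B), (2.2) and (1.2) give
$$Q(d,s,G_{i+1})-\frac d{2s}<G_i\le\pi(V_i)\le g(\Gamma_i)<Q\bigl(d,s,\pi(V_{i+1})\bigr)+\frac d{2s}.$$
Since $Q$ has slope $d/s$ in its last argument, $G_{i+1}-\pi(V_{i+1})<1$. Hence $\pi(V_{i+1})\ge G_{i+1}$, and the construction continues up to $V_l$.

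*Step 3: properties (b) and (c).* Let $U\supset C$ be a variety of dimension $j\le l$ and degree $\le s_j$. For $k<j$ we have $s_js_{k+1}<s_k$, so by (A) $U$ contains $V_2,\dots,V_j$ in turn. Hence $U=V_j$, which proves (b).

Apply the same argument to the section of $V_i\subset\dots\subset V_l$ by a general $\mathbf P^{r-i+1}$. It shows that the only variety of dimension $j-i+1$ and degree $\le s_j$ containing the curve section of $V_i$ is the section of $V_j$, whose degree is $s_j$. So this curve belongs to $\mathcal C_i$, and $\pi(V_i)\le G_i$. With Step 2, this proves (c).

*Step 4: properties (a) and (d).* By (c) we have $C_2\in\mathcal C_2$, so (1.3) applies to $\Gamma_1\subset C_2$. Together with (B), it gives
$$p_a(C)\le g(\Gamma_1)\le G_1=p_a(C).$$
Equality holds throughout, so $C$ is ACM by (B). Since $g(\Gamma_1)=G_1$ and $p_a(C_2)=G_2$, property (d) is inequality (2.2) with $c=r-2$. $\square$

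&nbsp;

**Remark.** (i) In [D, Remark (iii)], the assumption $s_1\gg\dots\gg s_l$ is spelled out as four inequalities for each $i$. The fourth is the first half of (1.1). The first is
$$s_i\ge8(l-1)\bigl[(l-i+1)^2+2(l-i+1)+9\bigr]\frac{(s_{i+1}+1)^3}{r-i-1}.$$
Since $s_{i+1}>r-i-1$, it gives $s_i\ge136(s_{i+1}+1)^2$, and hence the second half of (1.1). The other two inequalities, one of which involves $(r-i)!$, are not needed. By (1.2), the second half of (1.1) follows from the first as soon as $s_{i+1}\ge13$.

(ii) Steps 1 and 4 also give an exact form of the recurrence: $G_1$ is the largest value of $g(\Gamma)$, where $\Gamma$ runs over the sets of $s_1$ smooth points on curves of maximal genus in $\mathcal C_2$.

&nbsp;

**References**

[CC] L. Chiantini, C. Ciliberto, *A few remarks on the lifting problem*, Astérisque 218 (1993), 95–109.

[CCD] L. Chiantini, C. Ciliberto, V. Di Gennaro, *The genus of projective curves*, Duke Math. J. 70 (1993), 229–245.

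[CCD2] L. Chiantini, C. Ciliberto, V. Di Gennaro, *On the genus of projective curves verifying certain flag conditions*, Boll. Un. Mat. Ital. B (7) 10 (1996), 701–732. (Its results are cited as quoted in [D].)

[CCD3] L. Chiantini, C. Ciliberto, V. Di Gennaro, *The genus of curves in $\mathbf P^4$ verifying certain flag conditions*, Manuscripta Math. 88 (1995), 119–134.

[D] V. Di Gennaro, *Hierarchical structure of the family of curves with maximal genus verifying flag conditions*, Proc. Amer. Math. Soc. 136 (2008), 791–799; arXiv:math/0504576.

[D2] V. Di Gennaro, *A remark on the genus of curves in $\mathbf P^4$*, arXiv:1905.00950.

[EH] J. Harris, with the collaboration of D. Eisenbud, *Curves in projective space*, Sém. Math. Sup. 85, Presses de l'Université de Montréal, 1982.

[GLP] L. Gruson, R. Lazarsfeld, C. Peskine, *On a theorem of Castelnuovo, and the equations defining space curves*, Invent. Math. 72 (1983), 491–506.

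[GP] L. Gruson, C. Peskine, *Genre des courbes de l'espace projectif*, Lecture Notes in Math. 687, Springer, 1978, 31–59.

[MW] L. Ma, Y. Wang, *Maximal curves of large genus or with many automorphisms*, arXiv:2612.22937.

[PR] S. Papadakis, M. Reid, *Kustin–Miller unprojection without complexes*, J. Algebraic Geom. 13 (2004), 563–577.

[R] L. Roth, *On the projective classification of surfaces*, Proc. London Math. Soc. (2) 42 (1937), 142–170.
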